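\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sk}{skip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title[The entropy of the multispecies ASEP on a ring]
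{Two-line queues and the entropy of the multispecies ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asymmetric simple exclusion process (ASEP) with $n$ distinct species on a
ring of $n$ sites, and hopping rates $1$ and $t$, is a Markov chain on
permutations. Its stationary probabilities have exact formulas, which are
closely related to Macdonald polynomials. In this article we determine how the
stationary mass is spread over the $n!$ states. For every $t<1$ the entropy is
$n\log\min\{n,(1-t)^{-2}\}+O(n)$, so for fixed $t$ the process lives on only
exponentially many permutations. The stationary distribution becomes singular
to the uniform distribution exactly when $n(1-t)\to\infty$. If in addition
$t\to1$, we give a single explicit formula for the asymptotics of the relative
entropy. It equals $n^2(1-t)^2/72$ to leading order when $1-t\ll n^{-1/2}$, and
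it shows that the entropy per site is $2\log\frac1{1-t}+3+\gamma+o(1)$ when
$1-t\gg n^{-1/2}$, where $\gamma$ is Euler's constant. The proofs use two-line
queues to view each species as a particle in a random walk potential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The multispecies ASEP on a ring is one of the few irreversible particle systems
whose stationary distribution is known exactly. The case of two species was
solved with a matrix Ansatz in \cite{DJLS}. Ferrari and Martin \cite{FM}
treated any number of species at $t=0$ using multiline queues, and general $t$
was treated in \cite{PEM,Martin}. The stationary weights are specializations of
polynomials whose sum is a Macdonald polynomial \cite{CGW}. Corteel,
Mandelshtam and Williams expressed these polynomials through cylindric rhombic
tableaux for two species \cite{CMW-CRT}, and through multiline queues in
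general \cite{CMW-MLQ}. More recent developments include vertex model formulas
\cite{ANP} and, for the inhomogeneous model at $t=0$, Schubert positivity
\cite{Defant}.

With $n$ distinct species, a multiline queue has about $n^2/2$ balls, and the
formulas do not display the size of the probabilities that they compute. In
this article we ask how many of the $n!$ states the process really occupies,
and how much asymmetry is needed before its stationary distribution can be told
apart from the uniform one. We answer both questions by computing the entropy.
There are two transitions. At $1-t\asymp n^{-1}$ the stationary distribution
separates from the uniform one. At $1-t\asymp n^{-1/2}$ the loss of entropy
becomes proportional to $n$, and we find the crossover function explicitly.
Beyond this point each species stays within about $(1-t)^{-2}$ sites of the
preceding one, and for fixed $t$ the entropy is of order $n$ rather than
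$n\log n$.

For one species with open boundaries, the entropy of the steady state agrees to
leading order with that of a local equilibrium measure \cite{Bahadoran,DLS}.
Here every site carries a uniformly distributed species, so our results show
that the corresponding prediction $n\log n$ fails at leading order. The
mechanism is an attraction between neighboring species. This attraction appears
in the bound state of two second class particles \cite{DJLS} and in the convoys
of the speed process \cite{AAV,Martin,ACG}. To our knowledge, neither the order
of the entropy nor the threshold for singularity had been determined. The
Brownian Gibbs measures in our proofs are familiar from the periodic KPZ
equation \cite{CGS} and from walks in random environments \cite{Golosov}.

\begin{remark}
Our formulas are sharp when $t\to1$ and $n(1-t)\to\infty$. For fixed $t$, and
for bounded $n(1-t)$, we determine the order of magnitude but not the leading
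constant. See Section~\ref{sec:problems}.
\end{remark}

\section{The multispecies ASEP on a ring}

Throughout, $n\geq4$ and $0\leq t\leq1$. Sites are elements of
$\Z_n=\{1,\dots,n\}$, and $|x-y|$ is the distance on the ring.

\begin{defn}
For letters $i,j$ of a totally ordered alphabet, let $r(i,j)$ be $1$ if $i>j$,
$t$ if $i<j$, and $0$ if $i=j$. The \emph{multispecies ASEP} is the Markov
chain on the rearrangements $w=w_1\dots w_n$ of a given word in which, for each
$x\in\Z_n$, the letters $w_x$ and $w_{x+1}$ are exchanged at rate
$r(w_x,w_{x+1})$.
\end{defn}

Smaller letters are heavier, so our order is the reverse of the one in
\cite{CMW-CRT}. The chain is irreducible. Merging consecutive letters gives
another multispecies ASEP, and with only two letters the stationary
distribution is uniform.

\begin{defn}
Let $\pi_{n,t}$ be the stationary distribution on the permutations of
$1,\dots,n$. Its \emph{entropy} and \emph{relative entropy} are
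\[
H_n(t)=-\sum_w\pi_{n,t}(w)\log\pi_{n,t}(w),\qquad D_n(t)=\log n!-H_n(t).
\]
We write $X_i$ for the position of the letter $i$ under $\pi_{n,t}$, and
$X_{\leq m}=(X_1,\dots,X_m)$.
\end{defn}

Thus $D_n(t)=\KL(\pi_{n,t}\,\|\,\pi_{n,1})$, where $\KL$ is the
Kullback--Leibler divergence and $\pi_{n,1}$ is uniform. We use $H(\cdot)$ for
Shannon entropy, $\osc f=\max f-\min f$, and
\[
\eps=1-t,\qquad \beta=\log(1/t),\qquad L=\eps^{-2},\qquad a=n\eps^2 .
\]
The letters $c,C$ denote positive absolute constants, and $C_K$ denotes a
constant that depends only on $K$.

\section{Formulas for the entropy}

Our first result holds at every asymmetry.

\begin{thm}\label{thm:uniform}
For all $n$ and all $0\leq t<1$,
\[
\bigl|D_n(t)-n\log(1+a)\bigr|\leq Cn.
\]
Equivalently, $H_n(t)=n\log\min\{n,(1-t)^{-2}\}+O(n)$. Moreover, if $n\geq C$
then
\[
c\,n\log(1+a)\leq D_n(t)\leq C\,n\log(1+a).
\]
\end{thm}

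\begin{remark}
Since $\{X_1,\dots,X_{\lfloor n/2\rfloor}\}$ is a uniform subset, we have
$H_n(t)\geq\log\binom n{\lfloor n/2\rfloor}$. So for fixed $t<1$ the entropy
has exact order $n$. By Markov's inequality for $-\log\pi_{n,t}(w)$, all but
$\delta$ of the mass lies on at most $e^{H_n(t)/\delta}=e^{O(n)}$ permutations.
\end{remark}

\begin{defn}\label{def:Phi}
For $a>0$, let
\[
\Phi(a)=2\int_0^1\!\!\int_0^\infty
\Bigl(\xi\coth\xi-1-\log\frac{\sinh\xi}{\xi}\Bigr)e^{-y}\,dy\,d\rho,
\qquad \xi=\tfrac12\sqrt{a\rho(1-\rho)y}.
\]
\end{defn}

The expression in parentheses is $\xi^2/6+O(\xi^4)$ as $\xi\to0$, and
$\log(2\xi)-1+o(1)$ as $\xi\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:Phi-asymp}
\Phi(a)\sim a/72\quad(a\to0),\qquad
\Phi(a)=\log a-4-\gamma+o(1)\quad(a\to\infty).
\end{equation}
The following is the main result of this paper.

\begin{thm}\label{thm:sharp}
Let $n\to\infty$ and $t=t_n\to1$ with $n(1-t)\to\infty$. Then, with
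$a=n(1-t)^2$,
\[
D_n(t)=n\,\Phi(a)+o\bigl(n\min\{a,1\}\bigr).
\]
\end{thm}

\begin{cor}
As $n\to\infty$ we have the following.
\begin{enumerate}
\item If $n^{-1}\ll1-t\ll n^{-1/2}$, then $D_n(t)\sim n^2(1-t)^2/72$.
\item If $n(1-t)^2\to a_\infty\in(0,\infty)$, then
$D_n(t)\sim n\Phi(a_\infty)$.
\item If $n^{-1/2}\ll1-t\ll1$, then
$H_n(t)=2n\log\frac1{1-t}+(3+\gamma)n+o(n)$.
\end{enumerate}
\end{cor}

In (3), $t$ may tend to $1$ arbitrarily slowly. Our last result locates the
first transition.

\begin{thm}\label{thm:tv}
Let $t=t_n$. The total variation distance between $\pi_{n,t}$ and the uniform
distribution tends to $1$ if and only if $n(1-t)\to\infty$. It tends to $0$ if
$n(1-t)\to0$.
\end{thm}

\section{Two-line queues and the results of Martin and
Aggarwal--Nicoletti--Petrov}

From now on $0<t<1$. Since $\pi_{n,t}$ is continuous in $t$, bounds that are
uniform in $t$ extend to $t=0$. Fix $m\geq0$ and $K\geq1$ with $m+K\leq n$.

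\begin{defn}
A \emph{two-line queue} is a pair $(u,v)$ of words of length $n$. Each contains
the letters $1,\dots,m$ once, the word $v$ also contains $K$ letters $m+1$, and
all other letters are $\infty$. For $i\leq m$, the \emph{arc} of $i$ is the
cyclic interval $[x,y)$, where $u_x=v_y=i$. It is empty if $x=y$. We set
\[
\sk(u,v)=\#\{(i,x): i\leq m,\ x\text{ is in the arc of }i,\ i<v_x<\infty\},
\]
and
\[
U=\{x:u_x\leq m\},\quad V=\{x:v_x\leq m\},\quad A=\{x:v_x=m+1\},\quad
B=V\cup A.
\]
\end{defn}

Fix $u$ and $B$, and place $1,\dots,m$ in $v$ in this order. The letter $i$ has
$m+K-i+1$ possible positions, which contribute $0,1,\dots,m+K-i$ to $\sk$.
Writing $[k]=1+t+\dots+t^{k-1}$, we conclude that
\begin{equation}\label{eq:queue}
\PP(u,v)=\frac{\pi^{(m)}(u)\,t^{\sk(u,v)}}
{\binom n{m+K}\,[K+1][K+2]\cdots[K+m]}
\end{equation}
is a probability measure, where $\pi^{(m)}$ is the stationary distribution of
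the ASEP on the words $u$. We call it the \emph{$(m,K)$-queue}. Under it, $B$
is uniform and independent of $u$.

In the queues of \cite{CMW-CRT,CMW-MLQ} and in the main construction of
\cite{Martin}, a ball must be paired with a free ball directly below it. We
need the variant \eqref{eq:queue}, which has no such rule. Martin
\cite{Martin} proposed this variant, and the next proposition was obtained from
the Yang--Baxter equation in \cite{ANP}. We include a direct proof.

\begin{prop}\label{prop:stationary}
In the $(m,K)$-queue, the word $v$ has the stationary distribution of the ASEP.
\end{prop}

\begin{proof}
Let $W(u,v)=t^{\sk(u,v)}$, and let $\mathcal L$ denote the generator on either
set of words. It suffices to show that $\mathcal LW=W\mathcal L$.

For $i\leq m$, let $\omega(i,j)=t$ if $i<j<\infty$, and let
$\omega(i,i)=t^{-(m+K-i)}$. In all other cases let $\omega(i,j)=1$. Fix a site
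$x$ and write $(i,j,i',j')=(u_x,v_x,u_{x+1},v_{x+1})$. By inspection of the
arcs that begin or end at $x$ or $x+1$, exchanging $i,i'$ in $u$ and exchanging
$j,j'$ in $v$ multiply $W$ by
\[
Q_1=\frac{\omega(i',j)}{\omega(i,j)}\qquad\text{and}\qquad
Q_2=\frac{\omega(i',j)\,\omega(j,j')}{\omega(i',j')\,\omega(j',j)}
\]
respectively. The value $\omega(i,i)$ accounts for an arc that changes between
being empty and missing only one site. We claim that
\begin{align}
r(i,i')(Q_1-1)&=\omega(i',j)+\frac t{\omega(i,j)}-1-t,\label{eq:top}\\
r(j',j)Q_2-r(j,j')&=\omega(i',j)+\frac t{\omega(i',j')}-1-t
+(1-t)(1_{j'=\infty}-1_{j=\infty}).\label{eq:bottom}
\end{align}
If $j=\infty$, both sides of \eqref{eq:top} vanish. Both sides of
\eqref{eq:bottom} equal $\omega(i',j)-t$ if $j<j'=\infty$, equal
$t/\omega(i',j')-1$ if $j'<j=\infty$, and vanish if $j=j'=\infty$. In the
remaining cases, compare the outer letters of the triple $(i,j,i')$, or
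$(j,i',j')$, with its middle letter $k$, and put $z=\omega(k,k)$. Both sides
vanish if the outer letters lie strictly on the same side of $k$. Otherwise
both sides take the following values.
\[
\begin{array}{c|cccccc}
&(<,>)&(>,<)&(=,>)&(=,<)&(<,=)&(>,=)\\ \hline
\eqref{eq:top}&1-t&t-1&t/z-t&t/z-1&z-t&z-1\\
\eqref{eq:bottom}&1-t&t-1&z-t&z-1&t/z-t&t/z-1
\end{array}
\]
Summed over $x\in\Z_n$, the right sides of \eqref{eq:top} and
\eqref{eq:bottom} agree. The left sides sum to $(\mathcal LW)/W$ and
$(W\mathcal L)/W$.
\end{proof}

We may therefore realize $X_1,\dots,X_n$ on the same space as the queue, so
that $X_i$ is the position of $i$ in $v$ for $i\leq m$, and
$A=\{X_{m+1},\dots,X_{m+K}\}$. Each of $U$ and $V$ is a uniform $m$-subset.

\begin{defn}
For $S\subseteq\Z_n$ let $h_S(x)=|S\cap[1,x]|-x|S|/n$. The \emph{potential} of
a two-line queue is $h=h_U-h_V$. Let $\lambda$ be the uniform distribution on
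$V^c=\Z_n\setminus V$, and let $p$ be the distribution on $V^c$ with
$p(x)\propto t^{h(x)}$.
\end{defn}

All of our estimates rest on the following observation.

\begin{lemma}\label{lem:gibbs}
Given $u$ and $X_{\leq m}$, the set $A$ is a $K$-subset of $V^c$ chosen with
probability proportional to $\prod_{x\in A}p(x)$.
\end{lemma}

\begin{proof}
The arcs are determined by $u$ and $X_{\leq m}$, and each $x\in A$ contributes
to $\sk$ the number of arcs containing $x$. From $x-1$ to $x$ this number
changes by $1_U(x)-1_V(x)$. So it equals $h(x)$ plus a constant.
\end{proof}

\begin{example}
The construction also makes sense for $n=3$. Take $m=K=1$. Summing
\eqref{eq:queue} over $u$ gives weights proportional to $2+t$ for
$v=1\,2\,\infty$ and $1+2t$ for $v=1\,\infty\,2$. These states are left at
rates $1+2t$ and $2+t$, so the flows between the two rotation classes balance.
\end{example}

\section{The proofs of Theorems~\ref{thm:uniform}, \ref{thm:sharp}
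and~\ref{thm:tv}}

By the chain rule,
\[
D_n(t)=\sum_{m=0}^{n-1}d_m,\qquad\text{where }\
d_m=\log(n-m)-H(X_{m+1}\mid X_{\leq m})\geq0.
\]
Conditioning on $u$ can only lower entropy. So Lemma~\ref{lem:gibbs} for the
$(m,1)$-queue gives
\begin{equation}\label{eq:one-step}
H(X_{m+1}\mid X_{\leq m})\geq\E H(p),\qquad\text{that is,}\qquad
d_m\leq\E\KL(p\,\|\,\lambda).
\end{equation}
We will show that \eqref{eq:one-step} is asymptotically sharp on average. The
reason is that a long block of consecutive species sees a single potential, and
so reveals it. The steps are as follows.
\begin{enumerate}
\item We compute the Brownian analogue of $\E\KL(p\,\|\,\lambda)$, which
produces $\Phi$ (Section~\ref{sec:brownian}).
\item We prove Theorem~\ref{thm:sharp} for bounded $a$, where $p$ is spread
over the ring (Section~\ref{sec:diffusive}).
\item For $a\geq1$ we encode the potential by a Dyck path and show that $A$ is
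localized on the scale $L$. This gives Theorem~\ref{thm:uniform}
(Section~\ref{sec:dyck}).
\item We prove Theorem~\ref{thm:sharp} for $a\to\infty$ by taking a limit near
the minimum of the potential (Section~\ref{sec:localized}).
\item We deduce Theorem~\ref{thm:tv} (Section~\ref{sec:tv}).
\end{enumerate}
By passing to subsequences, we may assume in Theorem~\ref{thm:sharp} that
$a\to a_\infty\in[0,\infty]$.

We use two standard facts about a uniform subset $S$ of a given size
\cite{Billingsley,Serfling}. First, $\E(\osc h_S)^4\leq Cn^2$. Second, if
$|S|/n\to\rho\in(0,1)$, then $h_S(\lfloor n\,\cdot\rfloor)/\sqrt n$ converges
in law, for the uniform norm, to $\sqrt{\rho(1-\rho)}$ times a standard
Brownian bridge $\bb$. We also use the variational inequality
\begin{equation}\label{eq:DV}
\KL(\mu\,\|\,\nu)\geq\mu(F)-\log\nu(e^F).
\end{equation}
Whenever $m/n\to\rho\in(0,1)$, we write $\sigma^2=2\rho(1-\rho)$.

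\subsection{A Brownian computation}\label{sec:brownian}

For $s>0$ let $Z_s=\int_0^1e^{-s\bb(z)}dz$, and let $\mu_s$ be the random
probability measure on $[0,1]$ with density $e^{-s\bb}/Z_s$.

\begin{lemma}\label{lem:Phi}
We have $\int_0^1\E\KL(\mu_{\sigma\sqrt a}\,\|\Leb)\,d\rho=\Phi(a)$.
\end{lemma}

\begin{proof}
We use the following formula for the exponential functional of a Brownian
bridge, which is a rescaled form of the one in \cite{MY}:
\[
\E\,e^{-y/Z_s}=\exp\bigl(-2s^{-2}\arccosh^2(1+s^2y/4)\bigr),\qquad y\geq0.
\]
Let $E$ be an independent standard exponential variable, and let
$\xi=s\sqrt{E/8}$. The left side is $\PP(EZ_s>y)$, and the right side is
$\PP(8s^{-2}\sinh^2\xi>y)$. So $EZ_s$ has the law of $E(\sinh\xi/\xi)^2$, and
$\E\log Z_s=2\E\log(\sinh\xi/\xi)$. Since
$\KL(\mu_s\,\|\Leb)=s\,\partial_s\log Z_s-\log Z_s$, we get
\[
\E\KL(\mu_s\,\|\Leb)=2\,\E\Bigl[\xi\coth\xi-1-\log\frac{\sinh\xi}\xi\Bigr].
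\]
Taking $s^2=2a\rho(1-\rho)$ gives Definition~\ref{def:Phi}.
\end{proof}

\subsection{The case of bounded $a$}\label{sec:diffusive}

Let $p_\tau\propto t^{\tau h}$ on $V^c$. Then
\begin{equation}\label{eq:KL-osc}
\KL(p\,\|\,\lambda)=\beta^2\int_0^1\tau\Var_{p_\tau}(h)\,d\tau
\leq\beta^2(\osc h)^2.
\end{equation}
For $t\geq\frac12$ we have $\beta\leq2\eps$. By \eqref{eq:one-step},
\begin{equation}\label{eq:small}
d_m\leq Ca\quad\text{and}\quad D_n(t)\leq Cna\qquad(t\geq\tfrac12).
\end{equation}

In the rest of this subsection $n\to\infty$, $a\to a_\infty<\infty$ and
$m=\lfloor\rho n\rfloor$. Let $\bar p(x)=\PP(x\in A\mid U,V)/K$. This is a
probability distribution on $V^c$, and it equals $p$ if $K=1$.

\begin{lemma}\label{lem:bridge}
Suppose that $K\eps\to0$ and $K/n\to0$.
\begin{enumerate}
\item We have $\bar p\propto t^{\bar h}$ on $V^c$, where
$\osc(\bar h-h)=o_\PP(\sqrt n)$.
\item For every set $I$ of sites, $\Var(|A\cap I|\mid U,V)\leq K$.
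\item The rescaled pair $(h_U,h_V)/\sqrt n$ converges to two independent copies
of $\sqrt{\rho(1-\rho)}\,\bb$. In particular $h/\sqrt n$ converges to
$\sigma\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix distinct $x,y\in V^c$, and let $e_k$ be the elementary symmetric
polynomials in the other values of $p$, with $e_{-1}=0$. By
Lemma~\ref{lem:gibbs},
\[
\frac{\bar p(x)}{\bar p(y)}=\frac{p(x)}{p(y)}\cdot
\frac{1+\theta p(y)}{1+\theta p(x)},\qquad\theta=\frac{e_{K-2}}{e_{K-1}}.
\]
Since $\beta\osc h=O_\PP(1)$, we have $\max p=O_\PP(1/n)$. The inequality
$(K-1)e_{K-1}\geq(1-K\max p)e_{K-2}$ then shows that $\theta\max p=o_\PP(1)$,
uniformly in $x,y$. The logarithm of the last factor above is at most
$\theta\max p\cdot|\log(p(x)/p(y))|$ in absolute value. This proves (1).

Newton's inequality $e_{K-2}e_K\leq e_{K-1}^2$ says that the events $x\in A$
and $y\in A$ are negatively correlated given $U,V$. This proves (2).

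By (1), $\bar p([1,x])=x/n+O_\PP(\eps\sqrt n+n^{-1/2})$. With (2) this gives,
for each fixed $z$,
\[
h_A(\lfloor nz\rfloor)=O_\PP\bigl(K\eps\sqrt n+K/\sqrt n+\sqrt K\bigr)
=o_\PP(\sqrt n).
\]
Now $h_V=h_B-h_A$, and $U$ and $B$ are independent and uniform. So the
finite-dimensional distributions in (3) converge. Tightness holds because each
of $U$ and $V$ is uniform.
\end{proof}

Let $\cC$ be the partition of $[0,1]$ into $R$ equal intervals, where $R$ is a
power of $2$. We use the same letter for the corresponding partition of $\Z_n$,
and we write $\mu^\cC$ for the vector of masses that a measure $\mu$ gives to
the cells. If $a_\infty>0$, let $\mu=\mu_{\sigma\sqrt{a_\infty}}$ and
\[
G=\KL(\mu\,\|\Leb)/a_\infty,\qquad G_R=\KL(\mu^\cC\,\|\Leb^\cC)/a_\infty.
\]
If $a_\infty=0$, let $G=\frac{\sigma^2}2\Var_{\Leb}(\bb)$, and define $G_R$ in
the same way with $\bb$ replaced by its cell averages. In both cases
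$G_R\uparrow G$ as $R\to\infty$. By Lemma~\ref{lem:Phi} and the identity
$\E\Var_{\Leb}(\bb)=\frac1{12}$,
\begin{equation}\label{eq:target}
\int_0^1\E G\,d\rho=\lim_{n\to\infty}\Phi(a)/a.
\end{equation}
The rescaled measure $\lambda$ converges to $\Leb$. So Lemma~\ref{lem:bridge},
with a Taylor expansion when $a_\infty=0$, gives the convergences in law
\begin{equation}\label{eq:limits}
\KL(p\,\|\,\lambda)/a\Rightarrow G,\qquad
\KL(\bar p^{\,\cC}\,\|\,\lambda^\cC)/a\Rightarrow G_R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} when $a_\infty<\infty$]
For the upper bound take $K=1$. By \eqref{eq:KL-osc}, the variables
$\KL(p\,\|\,\lambda)/a$ are uniformly integrable, so $\limsup d_m/a\leq\E G$.
By \eqref{eq:small} we may integrate over $\rho$. This gives
$\limsup D_n(t)/(na)\leq\int_0^1\E G\,d\rho$.

For the lower bound take $K=\lceil(\eps a)^{-1/2}\rceil$. Since
$n\eps\to\infty$,
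\begin{equation}\label{eq:K}
Ka\to\infty,\qquad K\eps\to0,\qquad K/n\to0.
\end{equation}
Let $\hat p$ be the uniform distribution on $A$, and let
$\Theta=K\cdot\KL(\hat p^{\,\cC}\,\|\,\lambda^\cC)$. This is a function of $V$
and $A$. We claim that if $V$ is fixed and $A$ is replaced by a \emph{uniform}
$K$-subset of $V^c$, then
\begin{equation}\label{eq:null}
\E\,e^{(1-\delta)\Theta}\leq(2/\delta)^R\qquad(0<\delta<1).
\end{equation}
To see this, let $k_j$ and $n_j$ be the numbers of points of $A$ and of $V^c$
in the $j$th cell, and let $K_j=\sum_{i\geq j}k_i$ and
$N_j=\sum_{i\geq j}n_i$. By the chain rule $\Theta=\sum_j\Theta_j$, where
$\Theta_j$ is $K_j$ times the divergence between Bernoulli distributions with
parameters $k_j/K_j$ and $n_j/N_j$. Given $k_1,\dots,k_{j-1}$, the variable
$k_j$ is hypergeometric. By Hoeffding's inequality \cite{Hoeffding}, the
conditional probability that $\Theta_j>y$ is at most $2e^{-y}$. So the
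conditional mean of $e^{(1-\delta)\Theta_j}$ is at most $2/\delta$, and
\eqref{eq:null} follows.

The sum $d_m+\dots+d_{m+K-1}$ is the mean divergence of the law of
$(X_{m+1},\dots,X_{m+K})$ given $X_{\leq m}$ from the uniform law on tuples of
distinct points of $V^c$. By \eqref{eq:DV}, \eqref{eq:null} and the convexity
of $\KL$,
\begin{align*}
d_m+\dots+d_{m+K-1}&\geq(1-\delta)\,\E\Theta-R\log(2/\delta)\\
&\geq(1-\delta)K\,\E\KL(\bar p^{\,\cC}\,\|\,\lambda^\cC)-R\log(2/\delta).
\end{align*}
Divide by $Ka$. By \eqref{eq:limits}, \eqref{eq:K} and Fatou's lemma, the lower
limit is at least $(1-\delta)\E G_R$, and hence at least $\E G$. Finally,
$D_n(t)\geq\frac1K\sum_{m\leq n-K}(d_m+\dots+d_{m+K-1})$. Fatou's lemma in
$\rho$ gives $\liminf D_n(t)/(na)\geq\int_0^1\E G\,d\rho$, and
\eqref{eq:target} completes the proof.
\end{proof}

For Theorem~\ref{thm:uniform} we also need a lower bound that does not assume
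$n\eps\to\infty$.

\begin{lemma}\label{lem:144}
If $n\to\infty$ and $a\to0$, then $\liminf D_n(t)/(na)\geq1/144$.
\end{lemma}

\begin{proof}
Take $K=1$, and apply \eqref{eq:DV} given $X_{\leq m}$ with $F=\beta h_V$. By
Lemma~\ref{lem:gibbs} and Taylor's formula,
\[
d_m\geq\E\bigl[p(F)-\log\lambda(e^F)\bigr]
=\beta^2\,\E\bigl[\tfrac12\Var_\lambda(h_V)-\Cov_\lambda(h_U,h_V)\bigr]
+O(a^{3/2}).
\]
Here the remainder is at most $C\beta^3\E(\osc h_U+\osc h_V)^3$. By
Lemma~\ref{lem:bridge}(3) and uniform integrability,
$\liminf d_m/a\geq\rho(1-\rho)/24$. Now integrate over $\rho$.
\end{proof}

\subsection{Dyck paths and localization}\label{sec:dyck}

In this subsection $a\geq1$, so that $L\leq n$. Given $(U,V)$, let $A'$ be a
conditionally independent copy of $A$, and let $B^\circ$ be a uniform
$(m+1)$-subset of $V\cup A'$. Let $\cG$ be the $\sigma$-field generated by
$U,V,A',B^\circ$. Then $U$ and $B^\circ$ are independent and uniform. Given
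$\cG$, the set $A$ still has the law in Lemma~\ref{lem:gibbs}.

Call the $N$ sites of $U\setminus B^\circ$ \emph{up-steps}, the $N+1$ sites of
$B^\circ\setminus U$ \emph{down-steps}, and the other sites \emph{flat}. By the
cycle lemma, there is a unique down-step $o$ such that the $2N$ steps after it
form a Dyck path $e(0),\dots,e(2N)$. Let $o=y_0<y_1<\dots<y_{2N}$ be the
positions of the steps, and let $y_{2N+1}=o+n$. For given $N$, the pair
$(U,B^\circ)$ corresponds bijectively to the following data, which are
therefore independent and uniform:
\begin{itemize}
\item the site $o$ and the Dyck path $e$;
\item the composition of $n$ into the $2N+1$ gaps $y_{j+1}-y_j$;
\item the choice of which $m-N$ flat sites lie in $U\cap B^\circ$.
\end{itemize}
Let $g(x)=e(j)$ for $y_j\leq x<y_{j+1}$. Up to a constant,
$g=h_U-h_{B^\circ\setminus\{o\}}$. Both $V$ and $B^\circ\setminus\{o\}$ are
$m$-subsets of $V\cup A'$, so $\osc(h-g)\leq K$. We add a constant to $h$, which
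does not change $p$, so that
\[
0\leq g\leq h\leq g+K.
\]
Let $s=\max\{t,\frac12\}$ and
\[
\psi(x)=1+\frac{|x-o|}L,\qquad T=\sum_{x\in\Z_n}s^{g(x)}\psi(x)^{1/4},\qquad
\ell_m=1+\log\frac{n(n+1)}{(m+1)(n-m)}.
\]
Let $Y=1+\sum_{x\in U\setminus B^\circ}t^{g(x)}$ if $t\geq\frac12$, and $Y=1$
otherwise. Note that
$\ell_{\lfloor\rho n\rfloor}\leq1+\log\frac2{\rho(1-\rho)}$, which is
integrable in $\rho$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random
variable.

\begin{lemma}\label{lem:dyck}
We have $\|\log^+(T/L)\|_2+\|\log^+(L/Y)\|_2\leq C\ell_m$.
\end{lemma}

\begin{proof}
We use the following consequence of Markov's inequality:
\begin{equation}\label{eq:markov}
\text{if }Z\geq0\text{ and }\E Z\leq1,\text{ then }\|\log^+Z\|_2\leq C.
\end{equation}
Let $\kappa=n/(2N+1)$. The variable $N$ is hypergeometric, and Vandermonde's
identity gives $\E\frac1{N+1}\leq\frac{n+1}{(m+1)(n-m)}$. Hence
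$\|\log\kappa\|_2\leq C\ell_m$.

Now condition on $N$. The number of nonnegative $\pm1$ paths of length $j$ from
$0$ to $k$ is $\frac{k+1}{j+1}\binom{j+1}{(j-k)/2}$. With
$J=1+\min\{j,2N-j\}$, Stirling's formula gives
\[
\PP(e(j)=k)\leq C(k+1)^2J^{-3/2}e^{-ck^2/J}.
\]
It follows that $\|e(j)\|_2\leq C\sqrt J$ and
$\E s^{e(j)}\leq C(1+J/L)^{-3/2}$.

Each gap has mean $\kappa$ and second moment at most $2\kappa^2$. For
$y_j\leq x<y_{j+1}$, the distance $|x-o|$ is at most a sum of $J$ gaps. By
independence and the inequalities of Cauchy--Schwarz and Jensen,
\[
\E[T\mid N]\leq C\sum_{j=0}^{2N}\kappa\,(1+\kappa J/L)^{1/4}(1+J/L)^{-3/2}
\leq C\kappa^{5/4}L.
\]
With \eqref{eq:markov}, this bounds the first term of the lemma.

The second term is bounded if $t<\frac12$, because then $L\leq4$. Let
$t\geq\frac12$. If $N=0$, then $L/Y\leq n=\kappa$. Otherwise let
$M=\min\{N,\lceil L\rceil\}$, so that $M\geq L/(3\kappa)$. At least $M$ of the
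first $2M$ steps are up-steps. By Jensen's inequality,
\[
\log Y\geq\log M-\frac\beta M\sum_{j\leq2M}e(j).
\]
Given $N$, the last term has $L^2$ norm at most $C\beta\sqrt M\leq C$.
\end{proof}

\begin{lemma}\label{lem:local}
We have $\|\max_{x\in A}\log\psi(x)\|_2\leq C_K\ell_m$.
\end{lemma}

\begin{proof}
Order $A$ at random, and condition on $\cG$ and on all points of $A$ but the
last. The last point has law proportional to $t^h$ on a set $S$, and $S$ omits
at most $2K-2$ up-steps. We claim that it equals a given $x\in S$ with
probability at most $C_Ks^{g(x)}/Y$.

If $t\geq\frac12$ and $Y\geq4K$, this holds because
$\sum_St^h\geq2^{-K}(Y-2K)$. Otherwise $Y\leq4K$. The first $2K$ up-steps have
$g\leq2K$, and if $N<2K$ then all sites do. So $h_0=\min_Sh\leq3K$, and the
probability is at most $t^{h(x)-h_0}\leq s^{h(x)-h_0}\leq8^Ks^{g(x)}$.

This proves the claim. Therefore
$\E[\sum_{x\in A}\psi(x)^{1/4}\mid\cG]\leq C_KT/Y$, and we conclude by
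\eqref{eq:markov} and Lemma~\ref{lem:dyck}.
\end{proof}

\begin{prop}\label{prop:step}
Let $\eta_m=H(X_{m+1}\mid X_{\leq m})-\log L$. If $a\geq1$, then
$|\eta_m|\leq C\ell_m$.
\end{prop}

\begin{proof}
In the $(m,1)$-queue all up-steps lie in $V^c$. With $Z=\sum_{V^c}t^h$,
\begin{equation}\label{eq:Hp}
H(p)=\log Z+\beta\,p(h)\geq\log Z.
\end{equation}
Since $Z\geq t(Y-1)$ and $H(p)\geq0$, we get $H(p)\geq\log(Y/4)$. Now
\eqref{eq:one-step} and Lemma~\ref{lem:dyck} give $\eta_m\geq-C\ell_m$.

For the upper bound, $\eta_0\leq\log n\leq\ell_0$. Let $m\geq1$. The function
$x\mapsto\frac1{3L}(1+|x-X_m|/L)^{-2}$ has total mass at most $1$, so
\[
\eta_m\leq\log3+2\,\E\log\bigl(1+|X_{m+1}-X_m|/L\bigr).
\]
In the $(m-1,2)$-queue we have $A=\{X_m,X_{m+1}\}$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:neighbors}
\E\log\bigl(1+|X_{m+1}-X_m|/L\bigr)\leq C\ell_m.
\end{equation}
This proves the upper bound.
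\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $a\geq1$, summing Proposition~\ref{prop:step} gives
$H_n(t)=n\log L+O(n)$, that is, $D_n(t)=n\log a+O(n)$. If $a\leq1$, then
$t\geq\frac12$ and \eqref{eq:small} applies. This proves the first assertion
and the upper bound in the second. It also proves the lower bound when $a$
exceeds an absolute constant $a_0$.

If the lower bound failed, there would be a sequence with $n\to\infty$,
$a\to a_\infty\leq a_0$ and $D_n(t)/(na)\to0$. This contradicts
Lemma~\ref{lem:144} if $a_\infty=0$, and the proved case of
Theorem~\ref{thm:sharp} if $a_\infty>0$.
\end{proof}

\subsection{The case $a\to\infty$}\label{sec:localized}

Now let $t\to1$ and $a\to\infty$, so that $1\ll L\ll n$. Fix $K$ and let
$m/n\to\rho\in(0,1)$. Let $(\rr(z))_{z\geq0}$ and $(\rr(-z))_{z\geq0}$ be
independent three-dimensional Bessel processes started at $0$. Define the
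random density and its entropy
\[
f=e^{-\sigma\rr}\Big/\int_{\mathbb R}e^{-\sigma\rr},\qquad
\ent(f)=-\int_{\mathbb R}f\log f .
\]

\begin{lemma}\label{lem:bessel}
In the coordinate $z=(x-o)/L$, the following hold jointly in law.
\begin{enumerate}
\item The function $\beta h$ converges locally uniformly to $\sigma\rr$.
\item The counting measure of $V^c$, divided by $L$, converges vaguely to
$(1-\rho)\Leb$.
\item We have $L^{-1}\sum_{V^c}t^h\to(1-\rho)\int e^{-\sigma\rr}$.
\item The points of $A$, in random order, converge to $K$ conditionally
independent samples from $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N/n\to\rho(1-\rho)$ in probability. Prescribe the first $j$ and the
last $j$ steps of $e$, where $j=o(N)$, and suppose that they reach heights
$k,k'=o(\sqrt N)$. By the reflection principle and Stirling's formula, this
event has probability $(1+o(1))(k+1)(k'+1)4^{-j}$. So the two ends of $e$ are
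asymptotically independent simple random walks conditioned to stay
nonnegative. Under diffusive scaling these converge to Bessel processes
\cite{Pitman}.

By the law of large numbers for sampling without replacement, a fixed
$z$-interval contains a fraction $\sigma^2+o_\PP(1)$ of steps, and a fraction
$(1-\rho)^2+o_\PP(1)$ of flat sites outside $B^\circ$. Asymptotically half of
its steps are up-steps, since $g=O_\PP(\sqrt L)$ there. Moreover
$\beta\sqrt L\to1$, $|h-g|\leq K$, and $V$ differs from $B^\circ$ in at most
$2K$ sites. This proves (1) and (2).

The sum of $t^h$ over $|z|>z_0$ is at most $z_0^{-1/4}T$, and $T/L$ is tight by
Lemma~\ref{lem:dyck}. This proves (3). It also shows that $p$ converges to
$f(z)\,dz$ and that $\max p\to0$. By Lemma~\ref{lem:gibbs}, $A$ consists of $K$
independent samples from $p$ conditioned to be distinct, so (4) follows.
\end{proof}

By Lemma~\ref{lem:local} and Fatou's lemma, $\E\int f\log(1+|z|)\,dz<\infty$.
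With $\nu(z)=\frac12(1+|z|)^{-2}$ we have
\begin{equation}\label{eq:usc}
\ent(f)=\int f\log(1/\nu)-\KL(f\,\|\,\nu).
\end{equation}
Also $\ent(f)\geq\log\int e^{-\sigma\rr}\geq-\sigma\int_0^1\rr$. Hence
\[
\chi(\rho)=\log(1-\rho)+\E\ent(f)
\]
is finite.

\begin{prop}\label{prop:limit}
If $t\to1$ and $a\to\infty$, then
$H_n(t)/n-\log L\to\int_0^1\chi(\rho)\,d\rho$.
\end{prop}

\begin{proof}
The left side is $\frac1n\sum_m\eta_m$. For the lower bound take $K=1$. By
\eqref{eq:Hp}, $H(p)-\log L=\log(Z/L)+\beta\,p(h)$. The negative part of this
variable is bounded in $L^2$, by Lemma~\ref{lem:dyck} and the inequality
$H(p)\geq\log(Y/4)$. Since $h\geq0$, Lemma~\ref{lem:bessel} and Fatou's lemma
give
\[
\liminf\eta_m\geq
\E\Bigl[\log\Bigl((1-\rho)\int e^{-\sigma\rr}\Bigr)+\int\sigma\rr f\Bigr]
=\chi(\rho).
\]
Proposition~\ref{prop:step} allows us to integrate this over $\rho$.

For the upper bound fix $K\geq2$ and $\delta>0$. Cut $\Z_n$ into cells of
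length $\lfloor\delta L\rfloor$, one of which may be shorter. Let $I_j$ be the
cell containing $X_{m+j}$, and let $c_j\in\Z$ be its signed distance, counted
in cells, from the cell containing $o$. The cells $I_1,\dots,I_K$ are
determined by $X_{m+1}$ and $(c_1,\dots,c_K)$. Therefore
\begin{equation}\label{eq:block}
H(X_{m+2},\dots,X_{m+K}\mid X_{\leq m+1})
\leq H(c_1,\dots,c_K)+\sum_{j=2}^K\E\log|I_j\setminus V|.
\end{equation}
The ratio $|I_j\setminus V|/L$ is at most $\delta$, and by
Lemma~\ref{lem:bessel} it tends to $\delta(1-\rho)$ in probability.

By concavity, putting the $c_j$ in random order can only increase their
entropy. By rotation invariance, $o$ is uniform and independent of the
configuration seen from $o$. So the reordered vector converges in law to
$(c_1^*,\dots,c_K^*)$, where $c_1^*,c_2^*,\dots$ are conditionally independent
samples from a random distribution $P$ on $\Z$. Here $P$ lists the masses that
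$f$ gives to the cells of a uniformly shifted grid of mesh $\delta$. The
variables $\log(1+|c_j|)$ are uniformly integrable by Lemma~\ref{lem:local},
and $\KL$ is lower semicontinuous. So the analogue of \eqref{eq:usc} on $\Z^K$
gives $\limsup H(c_1,\dots,c_K)\leq H(c_1^*,\dots,c_K^*)$. From
\eqref{eq:block} we obtain
\begin{equation}\label{eq:block-limit}
\limsup\frac{\eta_{m+1}+\dots+\eta_{m+K-1}}{K-1}
\leq\log(1-\rho)+\log\delta+\frac{H(c_1^*,\dots,c_K^*)}{K-1}.
\end{equation}

We have $H(c_1^*)<\infty$, and the sequence $c_2^*,c_3^*,\dots$ determines $P$.
So as $K\to\infty$, the last term tends to
$H(c_1^*\mid c_2^*,c_3^*,\dots)=\E H(P)$. Next,
$H(P)+\log\delta=\ent(f_\delta)$, where $f_\delta$ is obtained by averaging $f$
over the cells of the grid. Replacing $f$ by $f_\delta$ changes the first term
of \eqref{eq:usc} by at most $2\delta$. Lower semicontinuity and Fatou's lemma
for the second term give $\limsup_{\delta\to0}\E\ent(f_\delta)\leq\E\ent(f)$.
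Thus, as $K\to\infty$ and then $\delta\to0$, the upper limit of the right side
of \eqref{eq:block-limit} is at most $\chi(\rho)$.

Finally, split the sum $\sum_m\eta_m$ into blocks of length $K-1$. By
Proposition~\ref{prop:step}, the leftover terms contribute $O(K\log n)$, and we
may integrate \eqref{eq:block-limit} over $\rho$. By the same proposition, the
left side of \eqref{eq:block-limit} is at most
$C(1+\log\frac2{\rho(1-\rho)})$ for every $K$. So the reverse Fatou lemma lets
us take $K\to\infty$ and then $\delta\to0$ under the integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} when $a_\infty=\infty$]
By Stirling's formula,
\begin{equation}\label{eq:stirling}
H_n(t)/n-\log L=\log a-1-D_n(t)/n+o(1).
\end{equation}
The limit in Proposition~\ref{prop:limit} does not depend on the sequence
$t_n$, so we may compute it along a sequence of our choice. For each fixed $a$
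we have shown that $D_n(t)/n\to\Phi(a)$. By a diagonal argument, there is a
sequence with $t\to1$, $a\to\infty$ and $D_n(t)/n-\Phi(a)\to0$. Along it,
\eqref{eq:stirling} and \eqref{eq:Phi-asymp} give $\int_0^1\chi=3+\gamma$. For
an arbitrary sequence, the same two formulas now give
\[
D_n(t)/n=\log a-4-\gamma+o(1)=\Phi(a)+o(1).\qedhere
\]
\end{proof}

\subsection{Distinguishing the stationary distribution from the uniform one}
\label{sec:tv}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
If $n\eps$ is bounded along a subsequence, then so is $D_n(t)$, by
\eqref{eq:small}. The total variation distance is at most
$1-\frac12e^{-D_n(t)}$ by the Bretagnolle--Huber inequality, so it does not
tend to $1$. If $n\eps\to0$, it tends to $0$ by \eqref{eq:small} and Pinsker's
inequality.

Now let $n\eps\to\infty$ and $m=\lfloor n/2\rfloor$. We may assume that
$a\to a_\infty$. If $a_\infty=\infty$, then \eqref{eq:neighbors} shows that
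$|X_{m+1}-X_m|=O_\PP(L)$. So the event $|X_{m+1}-X_m|\leq\sqrt{nL}$ has
probability tending to $1$ under $\pi_{n,t}$, and to $0$ under the uniform
distribution.

If $a_\infty<\infty$, take $K$ as in \eqref{eq:K} and $R=2$, and consider the
statistic $\Theta$. It is tight under the uniform distribution, by
\eqref{eq:null}. Let $I$ be the first cell. Under $\pi_{n,t}$,
Lemma~\ref{lem:bridge} shows that $\hat p(I)-\bar p(I)=O_\PP(K^{-1/2})$, and
that $(\bar p(I)-\lambda(I))/\sqrt a$ converges in law to a functional of
$\bb$. This functional is strictly monotone under adding multiples of
$\sin2\pi z$ to $\bb$. The coefficient of $\sin2\pi z$ in the sine series of
$\bb$ is Gaussian and independent of the others, so the limit is almost surely
nonzero. Since $Ka\to\infty$, we get
$\Theta\geq2K(\hat p(I)-\lambda(I))^2\to\infty$ in probability.
\end{proof}

\section{Two remaining constants}\label{sec:problems}

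\begin{problem}
For fixed $t<1$, show that $H_n(t)/n$ converges, and find the limit. By
Theorem~\ref{thm:sharp}, its upper and lower limits are both
$2\log\frac1{1-t}+3+\gamma+o(1)$ as $t\to1$.
\end{problem}

\begin{problem}
Find the limit of $D_n(1-b/n)$ for fixed $b>0$. By Lemma~\ref{lem:144} and the
upper bound in Section~\ref{sec:diffusive}, which does not use
$n\eps\to\infty$, all of its limit points lie between $b^2/144$ and $b^2/72$.
\end{problem}

\begin{thebibliography}{CdGW15}

\bibitem[AAV11]{AAV}
G.~Amir, O.~Angel, and B.~Valk\'o.
The TASEP speed process.
\emph{Ann. Probab.} 39, 2011.

\bibitem[ACG23]{ACG}
A.~Aggarwal, I.~Corwin, and P.~Ghosal.
The ASEP speed process.
\emph{Adv. Math.} 422, 2023.

\bibitem[ANP23]{ANP}
A.~Aggarwal, M.~Nicoletti, and L.~Petrov.
Colored interacting particle systems on the ring: stationary measures from
Yang--Baxter equation.
arXiv:2309.11865, 2023.

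\bibitem[Bah07]{Bahadoran}
C.~Bahadoran.
On the convergence of entropy for stationary exclusion processes with open
boundaries.
\emph{J. Stat. Phys.} 126, 2007.

\bibitem[Bil68]{Billingsley}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, 1968.

\bibitem[CdGW15]{CGW}
L.~Cantini, J.~de Gier, and M.~Wheeler.
Matrix product formula for Macdonald polynomials.
\emph{J. Phys. A} 48, 2015.

\bibitem[CGS24]{CGS}
I.~Corwin, Y.~Gu, and E.~Sorensen.
Periodic Pitman transforms and jointly invariant measures.
Preprint, 2024.

\bibitem[CMW18]{CMW-CRT}
S.~Corteel, O.~Mandelshtam, and L.~Williams.
Cylindric rhombic tableaux and the two-species ASEP on a ring.
arXiv:1811.01047, 2018.

\bibitem[CMW22]{CMW-MLQ}
S.~Corteel, O.~Mandelshtam, and L.~Williams.
From multiline queues to Macdonald polynomials via the exclusion process.
\emph{Amer. J. Math.} 144, 2022.

\bibitem[Def26]{Defant}
C.~Defant.
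Schubert positivity for the inhomogeneous TASEP on a ring.
arXiv:2612.35056, 2026.

\bibitem[DJLS93]{DJLS}
B.~Derrida, S.~A. Janowsky, J.~L. Lebowitz, and E.~R. Speer.
Exact solution of the totally asymmetric simple exclusion process: shock
profiles.
\emph{J. Stat. Phys.} 73, 1993.

\bibitem[DLS07]{DLS}
B.~Derrida, J.~L. Lebowitz, and E.~R. Speer.
Entropy of open lattice systems.
\emph{J. Stat. Phys.} 126, 2007.

\bibitem[FM07]{FM}
P.~A. Ferrari and J.~B. Martin.
Stationary distributions of multi-type totally asymmetric exclusion processes.
\emph{Ann. Probab.} 35, 2007.

\bibitem[Gol84]{Golosov}
A.~O. Golosov.
Localization of random walks in one-dimensional random environments.
\emph{Comm. Math. Phys.} 92, 1984.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[Mar20]{Martin}
J.~B. Martin.
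Stationary distributions of the multi-type ASEP.
\emph{Electron. J. Probab.} 25, 2020.

\bibitem[MY05]{MY}
H.~Matsumoto and M.~Yor.
Exponential functionals of Brownian motion, I: Probability laws at fixed time.
\emph{Probab. Surv.} 2, 2005.

\bibitem[PEM09]{PEM}
S.~Prolhac, M.~R. Evans, and K.~Mallick.
The matrix product solution of the multispecies partially asymmetric exclusion
process.
\emph{J. Phys. A} 42, 2009.

\bibitem[Pit75]{Pitman}
J.~W. Pitman.
One-dimensional Brownian motion and the three-dimensional Bessel process.
\emph{Adv. in Appl. Probab.} 7, 1975.

\bibitem[Ser74]{Serfling}
R.~J. Serfling.
Probability inequalities for the sum in sampling without replacement.
\emph{Ann. Statist.} 2, 1974.

\end{thebibliography}

\end{document}
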